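# On Replica Partition Functions of the XX Chain in Terms of Riemann Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the asymptotics, including the constant factor, of every multi-invariant of the ground state of the periodic XX chain. After division by local Rényi factors, it converges to the partition function of the compact boson on the branched covering defined by the replica permutations. The monodromy of the covering is arbitrary. In particular, for every integer $n\ge2$ the genuine Rényi multi-entropy of three blocks converges to a universal constant determined by the Fermat curve of degree $n$.

## 1. Introduction

A multi-invariant of a quantum state is obtained by taking $N$ copies of the state and permuting them independently in several regions [GKS, GHK]. For a critical chain this leads to the following problem.

Place $L$ spins at the $L$-th roots of unity. The ground state $\psi$ of the XX Hamiltonian $-\sum(s^+_xs^-_{x+1}+s^-_xs^+_{x+1})$ with $M$ spins up has amplitude
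$$\psi(\Xi)=L^{-M/2}\prod_{\{z,z'\}\subset\Xi}|z-z'|$$
on each $M$-element set $\Xi$ of sites. Fix points $t_1,\dots,t_m$ in counterclockwise order on the unit circle, and permutations $\sigma_1,\dots,\sigma_m\in S_N$. Let $\sigma_j$ permute the copies of the spins in the arc $I_j=[t_j,t_{j+1})$. The problem is to find the asymptotics of
$$Z_L=\langle\psi^{\otimes N},(\sigma_1\otimes\dots\otimes\sigma_m)\,\psi^{\otimes N}\rangle .$$
All limits below are taken as $\mu=\min(M,L-M)\to\infty$.

The Rényi entropies of disjoint blocks, the moments of the partial transpose and the Rényi multi-entropies are special cases. Conformal field theory predicts that $Z_L$ is a correlator of twist fields, that is, a partition function on a covering of the sphere [LM, CCT, GHK].

This prediction has been evaluated and tested numerically in many cases. For disjoint blocks see [CCT, FC], and for multi-entropy see [Liu, HMTT]. Recently K. Tasuki [Ta] worked out the compact-boson prediction for multi-entropy and compared it with lattice data. The rigorous asymptotic results known to us concern one block [JK], or two blocks of a fermion chain separated by a single site [Br].

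In this paper we prove the prediction for arbitrary $m$, $N$ and $\sigma_j$. Take $N$ copies of the unit disc and $N$ copies of its exterior. Glue the $r$-th inner disc along $I_j$ to the $\sigma_j(r)$-th outer disc. This gives a covering $f:\Sigma\to\mathbb{CP}^1$, whose ramification indices we denote by $k_P$.

Equip $\Sigma$ with the pullback of the round metric $4|dz|^2/(1+|z|^2)^2$. Let $\det'\Delta$ be the zeta-regularized determinant of its Friedrichs Laplacian. For connected $\Sigma$ put
$$\mathcal C(\Sigma)=\Big(\frac{\operatorname{Area}\Sigma}{2\det'\Delta}\Big)^{1/2}\sum_{h\in H^1(\Sigma,\mathbb Z)}e^{-\pi\|h\|^2/2},\tag{1.1}$$
where $\|h\|^2=\int h\wedge*h$ for the harmonic representative. In general, take the product over components. Set $W(f)=\mathcal C(\Sigma)/\mathcal C(S^2)^N$, and let $W_k$ be its value for $f(w)=w^k$. Finally, let $Z_L^{(k)}=\operatorname{Tr}\rho^k$, where $\rho$ is the reduced state of the upper half of the ring. Our main result is
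$$\lim\frac{Z_L}{\prod_P\big(Z_L^{(k_P)}\big)^{1/2}}=\frac{W(f)}{\prod_PW_{k_P}^{1/2}}.\tag{1.2}$$

No constant in (1.2) is left undetermined. This matters most for three blocks, where $\Sigma$ cannot be deformed and the constant is the only nontrivial information. In that case we deduce that the genuine Rényi multi-entropy has a universal limit for every integer $n\ge2$. The limit is $\frac14\log2$ for $n=2$, as predicted in [Liu, HMTT], and $\frac1{18}\log2+\frac1{12}\log3$ for $n=3$. We do not treat interacting chains or the continuation to non-integer $n$.

Several ingredients of the proof are known.

- Expansions of spin-chain moments in fermionic determinants, and their relation to spin structures, appear in [FC, CTC].
- Our operator estimates adapt Basor's localization method [Ba]. For block Toeplitz determinants with jumps, Basor, Ehrhardt and Virtanen [BEV] obtained the constant as an operator determinant. Such determinants are related to tau functions by [Pa].
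- The Riemann–Hilbert problem that occurs here was solved, and its tau function computed, by Kitaev and Korotkin [KK] for two sheets and by Korotkin [Ko] in general.

A tau function is defined only up to a factor depending on the monodromy, and our main task is to find this factor. We do so by colliding branch points. Degeneration has been used in a similar way for bosonization constants [We].

Section 2 expresses $Z_L$ through determinants and shows that these have limits. Section 3 finds their dependence on a line bundle over $\Sigma$, and Section 4 finds the remaining factor. Formula (1.2) is proved in Section 5 and applied to three blocks in Section 6. The Appendix contains a degeneration formula for $\det'\Delta$.

## 2. The Replica Determinants

Consider $\mathbb C^N$-valued functions on the lattice, with normalized counting measure. Let $\Pi$ be the orthogonal projection onto polynomials of degree less than $M$, and put $\Pi^\perp=1-\Pi$. A *symbol* is a right-continuous, piecewise smooth $N\times N$ matrix function $a$ on the circle. Put
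$$T_L(a)=\Pi a\Pi+\Pi^\perp,\qquad D(a)=\det T_L(a).$$

The preimage of the circle in $\Sigma$ is a graph $\Gamma$. Its vertices lie over the $t_j$, its faces are the $2N$ discs, and its edges $e=(j,r)$ are oriented counterclockwise. Given phases $u_e$, define a *quasi-permutation symbol* by
$$U(z)\mathbf e_r=u_{(j,r)}\mathbf e_{\sigma_j(r)},\qquad z\in I_j .$$
Its jump $J_j=U(t_j-0)^{-1}U(t_j+0)$ splits into cyclic blocks, one of size $k_P$ for each $P$ over $t_j$.

Call $U$ *admissible* if all these blocks have determinant $1$. Equivalently, at each vertex $P$ the product of the outgoing phases is $(-1)^{k_P-1}$ times the product of the incoming ones. The eigenvalues of a block of size $k$ are then $e^{2\pi i\beta}$, with
$$\beta\in\mathcal B_k=\Big\{\frac{2l+1-k}{2k}:0\le l<k\Big\}\subset\Big(-\frac12,\frac12\Big).$$

On each component of $\Sigma$ the number $\sum(k_P-1)$ is even. Hence there is an admissible $U^0$ with phases $\pm1$. All other admissible symbols are the twists $U_\varphi$ with phases $u^0_ee^{2\pi i\varphi_e}$, where $\varphi$ is a real 1-cycle on $\Gamma$.

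**Lemma 2.1.** *There are numbers $Z(n)\ge0$, indexed by integer vectors $n=(n_e)$ with sum $M$ around every face, and signs $\varepsilon(n)$ depending only on $n\bmod2$, such that*
$$Z_L=\sum_nZ(n),\qquad D(U)=\sum_n\varepsilon(n)\,u^nZ(n),\qquad u^n=\prod u_e^{n_e}.$$
*For $U=U^0$, the sign $\varepsilon(n)u^n$ is unchanged when $n$ changes by a coboundary modulo 2.*

*Proof.* A term of $Z_L$ is a choice of occupied sites on each edge. Its weight is the product, over all faces, of $\psi$ evaluated on the sites occupied around that face. Let $Z(n)$ collect the terms with $n_e$ particles on $e$.

The Cauchy–Binet formula expands $D(U)$ over the same configurations, with Vandermonde determinants in place of $\psi$. Order the particles of each face by angle, starting at $t_1$. The Vandermonde determinant is then $\psi$ times a constant phase and $\prod z^{(M-1)/2}$. These phases cancel between inner and outer faces. There remain $u^n$ and the sign $\varepsilon(n)$ of the permutation from the list of particles ordered by inner faces to the list ordered by outer faces. This permutation rearranges blocks of lengths $n_e$, so its sign depends only on their parities.

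For the last assertion we may therefore assume that all $n_e$ are positive. Adding the coboundary of a vertex $P$ over $t_j$ moves one particle across $P$ in each of the $k_P$ adjacent inner faces. If $j\ne1$, these particles keep their places in the first list and are permuted cyclically in the second. If $j=1$, then in addition $k_P$ faces in each list are cyclically shifted, and these extra signs cancel. Thus $\varepsilon(n)$ is multiplied by $(-1)^{k_P-1}$. By admissibility, so is $u^n$. ∎

We now set up the passage to the limit. Let $P_+$ and $P_-$ project $L^2(S^1,\mathbb C^N)$ onto the spaces $H_+$ and $H_-$ of nonnegative and negative Fourier modes. Let $\iota$ send a mode $z^lv$ to the same function on the lattice if $|l|<\mu/2$, and to zero otherwise. Put $\tilde\iota=z^M\iota$. These two partial isometries have orthogonal ranges.

A bounded sequence $A_L$ *has limits* $A,\tilde A$ if $A_L\iota-\iota A$ and $A_L\tilde\iota-\tilde\iota\tilde A$ tend strongly to zero, and the same holds for the adjoints. Such sequences form a $C^*$-algebra, closed under bounded inversion, on which the limits are homomorphisms.

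The limits of $\Pi$ are $P_+,P_-$. By convergence of Riemann sums, the limits of a symbol $a$ are $a,a$. So the limits of $T_L(a)$ are
$$T(a)=P_+aP_++P_-,\qquad\tilde T(a)=P_-aP_-+P_+ .$$

Let $\mathcal J$ consist of the sequences $K_L=\iota K\iota^*+\tilde\iota\tilde K\tilde\iota^*+o(1)$, where $K,\tilde K$ are of trace class and $o(1)$ is in trace norm. This is a two-sided ideal, and on it
$$\operatorname{tr}K_L\to\operatorname{tr}K+\operatorname{tr}\tilde K,\qquad\det(1+K_L)\to\det(1+K)\det(1+\tilde K).\tag{2.1}$$
If the last limit is nonzero, then $(1+K_L)^{-1}$ is eventually bounded.

**Lemma 2.2.** *If $a$ is smooth, then $[\Pi,a]\in\mathcal J$. If $a$ and $b$ have no common jump, then*
$$T_L(ab)-T_L(a)T_L(b)=\Pi a\Pi^\perp b\Pi\in\mathcal J .$$

*Proof.* For $a=z^l$ the first assertion holds without an error term once $\mu$ is large, and the trace norm is always at most $2N|l|$. Now sum the Fourier series.

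For the second assertion, choose a smooth scalar $\chi$ equal to $0$ near the jumps of $a$ and to $1$ near those of $b$. Then
$$\Pi a\Pi^\perp b\Pi=\Pi(a\chi)\Pi^\perp b\Pi+\Pi a[\chi,\Pi]b\Pi+\Pi a\Pi^\perp(1-\chi)b\Pi,\tag{2.2}$$
and each term is in $\mathcal J$. ∎

Let $d_L(\beta)=|D(z^\beta)|$ for the scalar symbol with $0\le\arg z<2\pi$. Moving its jump amounts, on the lattice, to a lattice rotation and a constant phase, so it does not change $d_L(\beta)$. Put
$$\mathcal N_L=\prod_P\prod_{\beta\in\mathcal B_{k_P}}d_L(\beta).$$

**Proposition 2.1.** *For admissible $U$ the limit $\mathcal E(U)=\lim|D(U)|/\mathcal N_L$ exists and is invariant under rotations of the circle. The operator $T(U)$ is Fredholm of index zero. It is invertible if and only if $\mathcal E(U)>0$, and then $T_L(U)^{-1}$ is eventually bounded.*

*Proof.* Write $t_j=e^{i\theta_j}$ and $J_j=e^{-2\pi i\mathsf B_j}$, with $\mathsf B_j$ Hermitian, traceless and of norm less than $\frac12$. Put
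$$v_j(e^{i\theta})=e^{i(\theta-\theta_j-\pi)\mathsf B_j},\qquad\theta_j\le\theta<\theta_j+2\pi .$$
This symbol has the single jump $J_j$. Its Hermitian part $\operatorname{Re}v_j$ is uniformly positive, so $T_L(v_j)^{-1}$ is bounded.

Choose $X_j$, a smooth real function times $i\mathsf B_j$, so that $e^{X_j}v_j$ is constant on each side of $t_j$ near $t_j$ and equals $1$ outside a small arc. Then $U(\prod e^{X_j}v_j)^{-1}$ is a smooth unitary loop with constant determinant. Since $SU(N)$ is simply connected, this loop is a finite product of exponentials $e^X$ with $X$ smooth and skew-Hermitian.

For such $X$ we have $T_L(e^X)e^{-\Pi X\Pi}-1\in\mathcal J$. Indeed, it is the integral over $0\le s\le1$ of $\Pi e^{sX}\Pi^\perp X\Pi\,e^{-s\Pi X\Pi}$.

Lemma 2.2 now gives $T_L(U)=(1+K_L)A_L$ with $K_L\in\mathcal J$. Here $A_L$ is a product of the $T_L(v_j)$ and of unitaries $e^{\Pi X\Pi}$, so $|\det A_L|=\mathcal N_L$. Hence
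$$\mathcal E(U)=|\det(1+K)\det(1+\tilde K)|,$$
which is rotation invariant. As $U$ is unitary, $T(U)$ and $\tilde T(U)$ are simultaneously invertible. All the assertions follow. ∎

## 3. Solution of the Riemann–Hilbert Problem

The quantities we study are multiplicative over components, so let $\Sigma$ be connected, of genus $g$. An admissible $U$ defines a line bundle $\mathcal L(U)$. Its sections are the functions $\xi$, holomorphic on the faces, such that:

1. on each edge $e$, the outer boundary value is $u_e$ times the inner one;
2. $\xi=O(1/z)$ at the poles of $f$;
3. $\xi=O(|z-t_j|^{-(k_P-1)/(2k_P)})$ at each $P$ over $t_j$.

By admissibility, $\xi\sqrt{df}$ is unbranched at $P$. So $\mathcal L(U)$ is a theta characteristic twisted by a unitary character.

Choose a canonical basis of simple curves $\mathbf a_l,\mathbf b_l$, with normalized differentials $\omega$ and period matrix $\mathbb B$. Relative to Riemann's theta characteristic, $\xi\sqrt{df}$ has multipliers $e^{2\pi ip_l}$ and $e^{-2\pi iq_l}$ along $\mathbf a_l$ and $\mathbf b_l$. By Johnson's description of spin structures [Jo], each multiplier is the monodromy of $\xi$ times $(-1)^{1+\mathrm{rot}}$, where rot is the rotation number of the projected curve.

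In particular, $U^0$ has a half-integer characteristic $[p,q]$. Twisting by $\varphi$ multiplies the monodromy along a curve $c$ by $e^{-2\pi i\,c\cdot\varphi}$. Hence
$$\varphi\sim\sum(x_l\mathbf a_l+y_l\mathbf b_l)\quad\text{replaces}\quad(p,q)\quad\text{by}\quad(p-y,\,q-x).\tag{3.1}$$

Define
$$\vartheta(U)=(\det\operatorname{Im}\mathbb B)^{1/2}\,|\theta[p,q](0|\mathbb B)|^2,\qquad F(U)=\vartheta(U)\Big(\frac{\operatorname{Area}\Sigma}{\det'\Delta}\Big)^{1/2}.$$
The number $\vartheta(U)$ is independent of the basis, and it equals $1$ if $g=0$. By Riemann's theorem it vanishes exactly when $\mathcal L(U)$ has a nonzero global section.

If $\vartheta(U)\ne0$, the Riemann–Hilbert problem with jump $U$ is solved by the Szegő kernel [Fa, Ko]
$$S(x,y)=\frac{\theta[p,q](\int_y^x\omega)}{\theta[p,q](0)\,E(x,y)},$$
where $E$ is the prime form. On a single sheet, with $z'=(z+w)/2$,
$$S=\frac1{z-w}+S_0(z')+(z-w)S_1(z')+O((z-w)^2),$$
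$$S_0\,dz=\sum_l\frac{\theta_l}{\theta}\,\omega_l,\qquad S_1\,dz^2=\frac{S_B\,dz^2}{12}+\frac12\sum_{k,l}\frac{\theta_{kl}}{\theta}\,\omega_k\omega_l .\tag{3.2}$$
Here $\theta,\theta_l,\theta_{kl}$ are $\theta[p,q]$ and its derivatives at $0$, and $S_B$ is the Bergman projective connection in the coordinate $z$. Let $\mathcal T(z)$ be the sum of $S_1$ over all sheets. It is a single-valued meromorphic function with poles only at the $t_j$.

Write $S$ as an $N\times N$ matrix on the inner discs, and again on the outer discs. Subtracting $1/(z-w)$ times the identity gives holomorphic matrices $R^+(z,w)$ and $R^-(z,w)$ respectively.

**Lemma 3.1.** *The operator $T(U)$ is invertible if and only if $\vartheta(U)\ne0$. In that case put*
$$\alpha_+=T(U)^{-1}P_+UP_-,\qquad\alpha_-=P_-UP_+T(U)^{-1},$$
$$\ell_+(X)=\operatorname{tr}(\alpha_+P_-XP_+),\qquad\ell_-(X)=\operatorname{tr}(P_+XP_-\alpha_-).$$
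*For a smooth matrix $X$ and a smooth scalar $v$,*
$$\ell_\pm(X)=-\frac1{2\pi i}\oint_\pm\operatorname{tr}\big(XR^\pm(z,z)\big)dz,\qquad\ell_\pm\big(v\partial_z+\tfrac12v'\big)=-\frac1{2\pi i}\oint_\pm v\,\mathcal T\,dz .\tag{3.3}$$
*Here $\oint_+$ and $\oint_-$ use the distributional boundary values from inside and outside the circle. For skew-adjoint $X$, interchanging $P_+$ and $P_-$ in the definitions conjugates $\ell_\pm(X)$.*

*Proof.* An element of $\ker T(U)$ is a $\xi_+\in H_+$ with $\xi_-=U\xi_+\in H_-$. This pair satisfies conditions 1 and 2.

For Hardy functions, the area integral of $|\xi_\pm|^2$ over $|z-t_j|<\epsilon$ is $O(\epsilon)$. In the parameter $x=(z-t_j)^{1/k}$ at $P$, a term $x^{l-(k-1)/2}$ of $\xi$ contributes a multiple of $\epsilon^{1+(2l+1)/k}$, or diverges. So $l\ge0$, which is condition 3. Conversely, condition 3 implies square integrability on the circle. Thus $\ker T(U)=H^0(\mathcal L(U))$, and the first assertion follows because the index is zero.

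For $|w|<1$, multiplication by $U$ takes the columns of $(z-w)^{-1}+R^+(z,w)$ into $H_-$. For $|w|>1$, the columns of $(z-w)^{-1}+R^-(z,w)$ lie in $UH_+$. Therefore
$$\alpha_\pm\frac1{z-w}=\mp R^\pm(z,w).$$
So the matrix elements of $\alpha_\pm$ are minus the Taylor coefficients of $R^\pm$ at $0$ and at $\infty$.

Comparing coefficients gives (3.3) for monomial $X$ and $v$. For example, if $v=z^{-k-l}$, then $v\partial_z+\frac12v'$ sends $z^k$ to $\frac12(k-l)z^{-l-1}$. This matches the formula $\mathcal T=\frac12\operatorname{tr}(\partial_z-\partial_w)R^+|_{w=z}$. The coefficients of $R^\pm$ are bounded, so the general case follows by Fourier expansion.

Finally, the graphs of $\alpha_-$ and $-\alpha_+$ are $UH_+$ and $U^{-1}H_-$. Interchanging $P_\pm$ replaces these spaces by their orthogonal complements, and hence $\alpha_\pm$ by $-\alpha_\pm^*$. ∎

The *degree* of a cycle $\varphi$ is $\sum_r\varphi_{(j,r)}$, which does not depend on $j$. Adding a real multiple of the boundary of a face changes neither $|D|$ nor $\mathcal L$. So every twist can be reduced to one of degree zero.

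**Theorem 3.1.** *There is $\kappa(f)>0$ such that $\mathcal E(U)=\kappa(f)F(U)$ for all admissible $U$. Moreover, there are phases $\zeta_L$ such that, for every cycle $\varphi$ of degree zero,*
$$D(U_\varphi)/\mathcal N_L=\zeta_L\,\kappa(f)F(U_\varphi)+o(1).$$

*Proof.* Where $\vartheta=0$, both sides tend to zero by Proposition 2.1 and Lemma 3.1. The complement of this set is connected, since by (3.1) it is the complement of the lifted theta divisor. It therefore suffices to compare logarithmic derivatives along a segment on which $\vartheta\ne0$. By compactness, $T_L^{-1}$ is eventually bounded uniformly on the segment.

Let the segment have direction $\varphi$. The cycle condition allows us to assign imaginary constants to the corners at each vertex so that, across each edge $e$, the outer constant minus the inner one is $2\pi i\varphi_e$. Interpolate along the edges, keeping this difference. We get smooth skew-Hermitian diagonal matrices $X$ (outer faces) and $Y$ (inner faces) with $\dot U=XU-UY$. Hence
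$$\frac{\dot D}{D}=\operatorname{tr}\Pi(X-Y)\Pi+\operatorname{tr}(\Pi X\Pi^\perp U\Pi\,T_L^{-1})-\operatorname{tr}(T_L^{-1}\Pi U\Pi^\perp Y\Pi).$$

The first term is $2\pi iM\deg\varphi=0$. By (2.1) and Lemma 3.1, the other two converge boundedly to
$$2\operatorname{Re}\big(\ell_-(X)-\ell_+(Y)\big)=-2\operatorname{Re}\int_\varphi S_0\,dz=2\operatorname{Re}\sum_l\frac{\theta_l}{\theta}\,(\dot q+\mathbb B\dot p)_l .$$
The last equality uses (3.1) and (3.2). The theta series shows that this expression is the derivative of $\log|\theta[p,q](0)|^2$. Integration completes the proof. ∎

## 4. Tau Function and the Constant Factor

We allow disconnected coverings again, with $F$ and $\kappa$ defined as products over components. This section proves the following theorem.

**Theorem 4.1.** *There are positive constants $c_0,\ c_1=1,\ c_2,\ c_3,\dots$ such that, for every covering,*
$$\kappa(f)=c_0^N\prod_Pc_{k_P}.\tag{4.1}$$

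Call a covering *simple* if each of its nontrivial jumps is a single transposition.

**Lemma 4.1.** *For a simple covering, $\kappa$ does not change when the branch points move along the circle without meeting.*

*Proof.* Let $U_s$ be obtained from $U$ by moving one jump from $t$ to $te^{is}$, and choose $U$ with $\vartheta(U)\ne0$. Put $H=\operatorname{Res}_{z=t}\mathcal T$.

We first differentiate $F$. For connected simple coverings, Kalvin and Kokotov [KaK] proved that
$$\det{}'\Delta=\text{const}\cdot\det\operatorname{Im}\mathbb B\;|\tau_B|^2\prod_j(1+|t_j|^2)^{-1/4}.$$
Here the Bergman tau function satisfies $\partial_t\log\tau_B=-\frac1{12}S_B$, evaluated at the ramification point in the parameter $\sqrt{z-t}$. As in [KK, Ko], combine (3.2) with the heat equation for $\theta$ and Rauch's formula $\partial_t\mathbb B_{kl}=2\pi i\operatorname{Res}(\omega_k\omega_l/dz)$. The result is
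$$H=\partial_t\log\big(\theta[p,q](0)\,\tau_B^{-1/2}\big).$$
Since $|t_j|=1$, it follows that
$$\frac d{ds}\log F(U_s)\Big|_{s=0}=2\operatorname{Re}(itH).\tag{4.2}$$

Now let $U'$ be a symbol with $\vartheta(U')\neq0$ on another simple covering branched at $t$. After adding unramified sheets and multiplying by constant quasi-permutation matrices, we may assume that $U'=U$ near $t$. Put $G_s=T_L(U_s)T_L(U'_s)^{-1}$. Then
$$G_s-G_0=\Pi(U-U')\Pi\,T_L(U'_s)^{-1}\,\Pi(U'-U'_s)\Pi\,T_L(U')^{-1}.$$
The two differences of symbols have disjoint supports, and smooth cutoffs commute with every factor modulo $\mathcal J$. So $G_s-G_0\in\mathcal J$, and $T_L(U'_s)^{-1}$ is bounded by Proposition 2.1. From now on let $G_s,\tilde G_s$ denote the limits. Then
$$\frac{\mathcal E(U_s)\mathcal E(U')}{\mathcal E(U'_s)\mathcal E(U)}=\big|\det(G_sG_0^{-1})\det(\tilde G_s\tilde G_0^{-1})\big|.\tag{4.3}$$

Choose a real cutoff $\chi$, equal to $1$ near $t$, supported in an arc where $U=U'$ and there are no other jumps. Put $v=-iz\chi$, $X=v\partial_z+\frac12v'$ and $V_s=e^{sX}$. The operators $V_s$ are unitary, and $U_s=V_sUV_s^{-1}$, and likewise for $U'$.

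Put $P_s=V_s^{-1}P_+V_s$. If $\gamma$ is the diffeomorphism underlying $V_s^{-1}$, then $P_s-P_+$ has kernel
$$\frac1{2\pi i}\Big(\frac{\sqrt{\gamma'(z)\gamma'(w)}}{\gamma(w)-\gamma(z)}-\frac1{w-z}\Big),$$
which is smooth in $z,w,s$. With $T_s(U)=P_sUP_s+1-P_s$ we obtain
$$\det(G_sG_0^{-1})=\frac{\det\big(T_s(U)T(U)^{-1}\big)}{\det\big(T_s(U')T(U')^{-1}\big)}\;\det(V_sG_0V_s^{-1}G_0^{-1}).$$

The last factor equals $1$. Indeed, modulo trace class, $G_0-1$ acts only on functions supported off $\operatorname{supp}\chi$, where $V_s$ is the identity. The index of $G_0$ is zero, so $G_0=G(1+K)$ with $G$ invertible and commuting with $V_s$, and $K$ of trace class. The factor is then $\det(1+V_sKV_s^{-1})/\det(1+K)=1$.

Since $\dot P_0=[P_+,X]$, formula (3.3) gives
$$\frac d{ds}\log\det\big(T_s(U)T(U)^{-1}\big)\Big|_{s=0}=\ell_-(X)-\ell_+(X)=\operatorname{Res}_{z=t}(iz\mathcal T)=itH+\frac i{16}.$$
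Here we used $\mathcal T=\frac1{16}(z-t)^{-2}+H(z-t)^{-1}+O(1)$. The second determinant in (4.3) contributes the complex conjugate. Comparison with (4.2) shows that $\kappa(f_s)/\kappa(f'_s)$ has zero derivative.

Thus moving a branch point through a small angle $s$ multiplies $\kappa$ by a positive factor that is the same for all simple coverings. By rotation invariance this factor depends only on $s$. For the double covering with two branch points, moving both is a rotation. So the square of the factor is $1$. ∎

Next we let two branch points $t$ and $te^{is}$ collide as $s\to+0$. Fix a small disc $\mathbb D$ centred at $t$. Suppose that the covering $f_s$ is independent of $s$ except on one component $\Omega_s$ of $f_s^{-1}(\mathbb D)$. Up to relabelling of sheets, we use two types of family.

- **Type $k\ge2$.** The component has $k$ sheets. Its jumps are $(23)(45)\cdots$ at $t$ and $(12)(34)\cdots$ at $te^{is}$. Then $\Omega_s$ is a disc on which $f_s$ is a Chebyshev polynomial, up to affine changes. In the limit there is one ramification point of index $k$. Type 2 just moves one transposition onto $t$.
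- **Type $*$.** The component has two sheets and both jumps are $(12)$. Then $\Omega_s$ is an annulus, and $\Omega_0$ consists of two unramified discs.

**Lemma 4.2.** *If $f_s$ and $f'_s$ have the same type, then*
$$\lim_{s\to+0}\frac{\kappa(f_s)}{\kappa(f_0)}\cdot\frac{\kappa(f'_0)}{\kappa(f'_s)}=1 .$$

*Proof.* By rotation we may take the same $t$ in both families. Choose an admissible $U_0$ with $\vartheta(U_0)\ne0$, and change it on $[t,te^{is})$ to get $U_s$.

All cyclic quasi-permutation matrices of a given size and determinant $1$ are conjugate by quasi-permutation matrices. After multiplication by constant matrices we may therefore arrange the following. Near $t$, the symbol $U_s$ takes the successive values $1,\ J',\ J=J'J''$. On the sheets of $\Omega_s$, the matrices $J',J''$ depend only on the type, and are direct sums of ones and planar rotations by $\pm\pi/2$. In type $*$ they satisfy $J'J''=1$. On the other sheets $J''=1$.

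Put $A=1+J'^*+J^*$ on the sheets of $\Omega_s$, and $A=1+J^*$ on the others. We have $1+\operatorname{Re}J>0$, and on the sheets of $\Omega_s$ also $\operatorname{Re}J'\ge0$ and $\operatorname{Re}J''\ge0$. It follows that $A$, $AJ'$ and $AJ$ all have positive Hermitian part.

Take a cutoff $0\le\chi_1\le1$, supported in $\mathbb D$ and equal to $1$ near $t$. Set
$$a_s=\chi_1AU_s+1-\chi_1,\qquad b=a_s^{-1}U_s .$$
Then $\operatorname{Re}a_s$ is uniformly positive, while $b$ is independent of $s$ and constant near $t$. We have
$$T_L(a_s)^{-1}T_L(U_s)=T_L(b)+T_L(a_s)^{-1}\Pi a_s\Pi^\perp b\Pi .$$

The last term lies in $\mathcal J$, and its two limits are continuous in trace norm at $s=0$. To see this, use (2.2) with $\chi=0$ near $t$. It writes these limits as fixed trace class operators multiplied on the left by bounded, strongly convergent ones. Hence
$$\lim_{s\to+0}\ \lim_{\mu\to\infty}\ \frac{D(U_s)\,D(a_0)}{D(U_0)\,D(a_s)}=1 .$$

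The ratio $D(a_s)/D(a_0)$ involves only the sheets of $\Omega_s$, so it is the same for both families. So is the ratio of the normalizing factors $\mathcal N_L$. Dividing, we obtain the asserted limit with $\mathcal E$ in place of $\kappa$. Lemma A.1 gives it with $F$ in place of $\kappa$, and Theorem 3.1 finishes the proof. ∎

*Proof of Theorem 4.1.* First let $f$ be simple. By Lemma 4.1, $\kappa$ depends only on the sequence of transpositions.

A Hurwitz move replaces two neighbours $(\tau,\tau')$ by $(\tau',\tau'\tau\tau')$. If $\tau\ne\tau'$, both coverings degenerate to the same covering. They do so by type 2 if $\tau,\tau'$ are disjoint, and by type 3 otherwise. By Lemma 4.2 the move preserves $\kappa$.

Deleting two equal neighbours is a degeneration of type $*$. It therefore divides $\kappa$ by a universal positive constant, which we call $c_2^2$. By Clebsch's normal form [Cl], Hurwitz moves produce two equal neighbours in every nonempty sequence of transpositions with product $1$. Induction gives (4.1) for simple coverings, with $c_0$ the value of $\kappa$ on the identity map.

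Now compare an arbitrary family of type 2 with one consisting of simple coverings. This shows that $\kappa(f_s)\to\kappa(f_0)$ in type 2. Separating ramification points one at a time extends (4.1) to all coverings with every $k_P\le2$.

For $k\ge3$, define $c_k$ by imposing (4.1) on one reference covering that has a single point of index $k$ and no other index above 2. We now use induction on the number of points of index at least 3. Given $f_0$, split one such point by a family of type $k$, and do the same in the reference covering. For $s>0$, formula (4.1) holds for both families. Lemma 4.2 then gives it for $f_0$. ∎

## 5. Asymptotics of the Multi-Invariants

**Theorem 5.1.** *Formula (1.2) holds for all $m$, $N$, $t_j$ and $\sigma_j$.*

*Proof.* We may assume that $\Sigma$ is connected. Choose a lattice $\mathcal H$ of integer cycles of degree zero on $\Gamma$ that maps isomorphically onto $H_1(\Sigma,\mathbb Z)$. Each vector $n$ of Lemma 2.1 defines a class $h_n\in\operatorname{Hom}(\mathcal H,\mathbb Z)=H^1(\Sigma,\mathbb Z)$, by $h_n(\varphi)=\sum n_e\varphi_e$.

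Suppose that $h_n\equiv h_{n'}\pmod2$. Then $n-n'$ vanishes modulo 2 on $\mathcal H$ and on the boundaries of faces, so it is a coboundary modulo 2. By Lemma 2.1, all terms of $D(U^0)$ in one class modulo 2 have the same sign. Finite Fourier inversion gives the exact identity
$$Z_L=\sum_{c\in H^1(\Sigma,\mathbb Z/2)}\Big|\,4^{-g}\sum_{\varphi\in\frac12\mathcal H/\mathcal H}e^{-2\pi ic(\varphi)}D(U_\varphi)\Big|.\tag{5.1}$$

On the other hand, multiply the theta series by its conjugate and apply Poisson summation in one of the two summation indices. This gives
$$\vartheta(U)=2^{-g/2}\sum_{k,l\in\mathbb Z^g}(-1)^{k\cdot l}\,e^{-\pi\|h\|^2/2}\,e^{2\pi i(k\cdot q+l\cdot p)},\tag{5.2}$$
where $h$ has $\mathbf a$-periods $k$ and $\mathbf b$-periods $l$. Explicitly,
$$\|h\|^2=k\cdot(\operatorname{Im}\mathbb B)k+(l-\operatorname{Re}\mathbb B\,k)\cdot(\operatorname{Im}\mathbb B)^{-1}(l-\operatorname{Re}\mathbb B\,k).$$

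The characteristic of $U^0$ is half-integer. So, by (3.1), the coefficient of $e^{-2\pi ih(\varphi)}$ in $\vartheta(U_\varphi)$ is $\pm2^{-g/2}e^{-\pi\|h\|^2/2}$, with a sign depending only on $h\bmod2$. Inserting Theorem 3.1 into (5.1) therefore gives
$$\lim Z_L/\mathcal N_L=\kappa(f)\,2^{(1-g)/2}\,\mathcal C(\Sigma).$$

Now use Theorem 4.1 and the Riemann–Hurwitz formula $2-2g=2N-\sum(k_P-1)$. For the identity map $Z_L=\mathcal N_L=1$, so $\sqrt2\,c_0\,\mathcal C(S^2)=1$. Consequently
$$\lim Z_L/\mathcal N_L=W(f)\prod_P2^{-(k_P-1)/4}c_{k_P}.$$
The quantity $Z_L^{(k)}$ is the special case in which the covering is isometric to $w\mapsto w^k$. Dividing by these special cases cancels $\mathcal N_L$ and all the constants, and leaves (1.2). ∎

**Remark 5.1.** The determinant $d_L(\beta)$ is a Cauchy determinant, and
$$\log d_L(\beta)=\frac12\sum_{r=1}^{L-1}\min(r,L-r,\mu)\log\Big(1-\frac{\sin^2(\pi\beta/L)}{\sin^2(\pi r/L)}\Big)=-\beta^2\log\mu+O(1).$$
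Thus $Z_L$ has the order $\prod_P\mu^{-(k_P-1/k_P)/12}$, which corresponds to central charge $1$.

## 6. Three Blocks: Rational and Elliptic Cases

Let $m=3$ and $N=n^2$. Let $\sigma_1,\sigma_2,\sigma_3$ be the translations of $(\mathbb Z/n)^2$ by $(1,0)$, $(0,1)$ and $(0,0)$. Then $\Sigma$ is the Fermat curve of degree $n$, with $3n$ ramification points of index $n$. The Rényi multi-entropy of [GKS] is $\frac1{n(1-n)}\log Z_L$. Its *genuine* part is
$$\mathrm{GM}_n=\frac1{n(1-n)}\log\frac{Z_L}{\prod_{j=1}^3(\operatorname{Tr}\rho_j^n)^{n/2}},$$
where $\rho_j$ is the reduced state of $I_j$. Put $d=|t_1-t_2||t_2-t_3||t_3-t_1|$.

**Theorem 6.1.** *For every integer $n\ge2$,*
$$\lim\mathrm{GM}_n=\frac{\log Q_n}{n(1-n)},\qquad Q_n=\frac{W(f)}{W_n^{3n/2}}\Big(\frac d8\Big)^{(n^2-1)/12},$$
*and $Q_n$ is independent of $t_1,t_2,t_3$. Moreover, $Q_2=2^{-1/2}$ and $Q_3=2^{-1/3}3^{-1/2}$.*

*Proof.* We use Kalvin's comparison formula [Ka]. Write our metric as $e^{2\lambda}\mathsf m_0$, where $\mathsf m_0$ is smooth with curvature $K_0$. In a local parameter $x$ at $P$, write the two metrics as $|x|^{2k_P-2}e^{2\lambda_P}|dx|^2$ and $e^{2\lambda^0_P}|dx|^2$. Let $I$ be $\log(\det'\Delta/\text{Area})$ for our metric minus the same quantity for $\mathsf m_0$. Then
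$$I=-\frac1{12\pi}\int\lambda\,(dA+K_0\,dA_0)+\frac16\sum_P(k_P-1)\Big(\frac{\lambda_P(0)}{k_P}-\lambda_P^0(0)\Big)-\sum_PC_{k_P},\tag{6.1}$$
where $C_k$ depends only on $k$.

*Dependence on the $t_j$.* Compose $f$ with a Möbius map of spherical dilation $e^u$. Then $\lambda$ increases by $u\circ f$. As measures, with $\nabla^2$ the flat Laplacian in a local parameter,
$$\nabla^2\lambda=K_0\,dA_0-dA+2\pi\sum(k_P-1)\delta_P,\qquad\nabla^2(u\circ f)=dA-dA',$$
where $dA'$ is the new area form. Integration by parts in (6.1) shows that $I$ increases by
$$\frac16\sum_P\Big(k_P-\frac1{k_P}\Big)u(f(P))-\frac N{12\pi}\int_{S^2}u\,(dA+dA').$$
The last integral vanishes, as the case of the identity map shows. Hence $W(f)$ is multiplied by $\prod_Pe^{-(k_P-1/k_P)u(f(P))/12}$.

A chord is multiplied by the geometric mean of $e^u$ at its ends. So $Q_n$ is Möbius invariant. By Theorem 5.1 we also get
$$\operatorname{Tr}\rho_j^n\big/Z_L^{(n)}\to\big(|t_j-t_{j+1}|/2\big)^{-(n-1/n)/6}.$$
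This proves the first two assertions.

*Rational coverings.* Let $f=g_1/g_2$, with $g_1$ monic of degree $N>\deg g_2$, and take $\mathsf m_0$ round. Write $\langle\cdot\rangle$ for the spherical mean, so that $\langle\log|w-c|\rangle=\frac12\log(1+|c|^2)$ and $\langle\log(1+|w|^2)\rangle=1$. Averaging $\log|g_1(w)-zg_2(w)|$ over $z$ and $w$ in both orders gives
$$\big\langle\log(|g_1|^2+|g_2|^2)\big\rangle=\Big\langle\sum_{f(w)=z}\log(1+|w|^2)\Big\rangle .$$
These two terms cancel in the integral in (6.1), which becomes
$$\frac1{4\pi}\int\lambda\,(dA+dA_0)=\Big\langle\log\prod_{f(w)=z}|f'(w)|\Big\rangle+\big\langle\log|g_1'g_2-g_1g_2'|\big\rangle-N+1 .$$

For $f=w^k$ this equals $(k+1)\log k-k+1$. Also $\lambda_P(0)=\log2k$ and $\lambda_P^0(0)=\log2$. Hence
$$I(w^k)=-\frac{k+1/k}3\log k+\frac{k-1}3-\frac{(k-1)^2}{3k}\log2-2C_k .$$

For $n=2$ take $f=(w^2+w^{-2})/2$. Its branch points $\pm1,\infty$ lie on a great circle, with $d=4$. We have $\prod|f'|=16|z^2-1|^2$ and $g_1'g_2-g_1g_2'=4w(w^4-1)$, so the mean above is $10\log2-3$. The pair $(e^{\lambda_P(0)},e^{\lambda_P^0(0)})$ is $(4,1)$ at the fourth roots of unity and $(8,2)$ at $0$ and $\infty$. Thus $I=1-\frac52\log2-6C_2$, and
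$$W(f)/W_2^3=e^{-(I-3I(w^2))/2}=2^{-1/4}.$$
This gives $Q_2=2^{-1/2}$.

*The elliptic covering.* For $n=3$ take $\mathsf m_0=|dx|^2$, with $dx=\prod(z-t_j)^{-2/3}dz$. Then $\lambda=\frac23\sum_j\log\delta(z,t_j)$, where $\delta$ is chordal distance and $\langle\log\delta\rangle=\log2-\frac12$. Over $t_1$ we have $e^{\lambda_P(0)}=|t_1-t_2|^2|t_1-t_3|^2/9$, and similarly over $t_2$ and $t_3$. Hence
$$I=3-6\log2+\tfrac43\log d-2\log3-9C_3 .$$
Let $\mathcal C_0$ be (1.1) for the flat torus. Then
$$Q_3=\mathcal C_0\,e^{-I/2+9I(w^3)/4}(d/8)^{2/3}=3^{-3/2}\,\mathcal C_0 .$$

For a flat torus of modulus $\tau$ we have $\det'\Delta=\text{Area}\cdot\operatorname{Im}\tau\,|\eta(\tau)|^4$. Together with (5.2) and Poisson summation, this gives
$$\mathcal C_0=\frac{|\theta_2|^2+|\theta_3|^2+|\theta_4|^2}{2|\eta|^2}$$
in terms of the Jacobi theta constants. For the Fermat cubic $\tau=e^{2\pi i/3}$, so the three theta constants have equal moduli. Since $\theta_2\theta_3\theta_4=2\eta^3$, we get $\mathcal C_0=3\cdot2^{-1/3}$. ∎

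**Remark 6.1.** The sum in (5.1) cannot be replaced by one fermionic determinant. For odd $n\ge3$, the symbol with all $u_e=1$ is admissible. Its line bundle has the section
$$\big((z-t_1)(z-t_2)\big)^{-(n-1)/2n}(z-t_3)^{-1/n}.$$
By Theorem 3.1 its determinant is $o(Z_L)$.

## Appendix. The Laplacian at a Collision of Branch Points

**Lemma A.1.** *For the families in the proof of Lemma 4.2,*
$$F(U_s)/F(U_0)=\nu(s)(1+o(1)),\qquad s\to+0,$$
*where $\nu(s)>0$ depends only on $s$, the type and $\mathbb D$.*

*Proof.* Cut the surface along $\gamma=f_s^{-1}(\partial\mathbb D)$. On each component, the gluing formula of [BFK], extended to conical metrics in [Ka], reads
$$\frac{\det'\Delta}{\text{Area}}=C\,\det\Delta_{\rm Dir}\,\frac{\det'\Lambda}{\operatorname{length}\gamma}.$$
Here $\Delta_{\rm Dir}$ is the Dirichlet Laplacian of the cut surface, and $\Lambda$ is the sum of the Dirichlet-to-Neumann operators of the two sides. The constant $C$ is a product of local factors over the components of $\gamma$.

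The constant is independent of $s$. The determinant $\det\Delta_{\rm Dir}$ depends on $s$ only through the factor belonging to $\Omega_s$, which we absorb into $\nu$. It remains to treat $\Lambda_s$ and $\vartheta$.

The difference $\Lambda_s-\Lambda_0$ is smoothing and tends to zero in trace norm. Indeed, the Dirichlet-to-Neumann form of a disc with Riemann map $\Phi$ has kernel $-\pi^{-1}\partial_x\partial_y\log|\Phi(x)-\Phi(y)|$. In type $k$ the Riemann maps of $\Omega_s$ converge smoothly on the boundary, so the difference of these kernels tends to zero in $C^\infty$.

In type $*$, slit $\mathbb D$ along the hyperbolic geodesic joining the branch points. The conformal map of the slit disc onto $\varrho<|u|<1$ identifies $\Omega_s$ with $\varrho^2<|u|<1$. It converges smoothly on $\partial\mathbb D$ to a Riemann map. The modulus $\mathfrak m=\pi^{-1}\log(1/\varrho)$ tends to infinity. The Dirichlet form of the round annulus differs from that of two discs by $\mathfrak m^{-1}$ times the squared difference of the boundary means, and by $O(|l|\varrho^{2|l|})$ in each Fourier mode $l\ne0$. This proves the claim in both types.

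Under a smoothing perturbation, a zeta determinant is multiplied by the corresponding Fredholm determinant. Thus, after removing the eigenvalues that tend to zero, $\det\Lambda_s$ converges to $\det'\Lambda_0$. There are three cases.

*Type $k$.* No new zero eigenvalue appears, and the period matrix converges. The characteristic is constant, because the basis curves can be taken outside $\Omega_s$. So $\vartheta(U_s)\to\vartheta(U_0)$.

*Type $*$, non-separating.* Again no new zero eigenvalue appears. Take $\mathbf a_g$ to be a boundary circle of $\Omega_s$. It projects to a simple curve and has trivial monodromy, so $p_g=0$. By [Fa, Ch. III], $\operatorname{Im}\mathbb B_{gg}=\mathfrak m+O(1)$, the other entries stay bounded, and the block of size $g-1$ converges to the period matrix of $\Sigma_0$. The theta series gives $\vartheta(U_s)\sim\mathfrak m^{1/2}\vartheta(U_0)$.

*Type $*$, separating.* The period matrix becomes block diagonal [Fa, Ch. III], so $\vartheta(U_s)\to\vartheta(U_0)$. Let $l_1,l_2$ be the lengths of $\gamma$ on the two limiting components. Let $v$ be a unit vector that is constant on each of these two parts of $\gamma$ and orthogonal to the constants. Then
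$$\|\Lambda_sv\|=O(\mathfrak m^{-1}),\qquad\langle v,\Lambda_sv\rangle=(l_1^{-1}+l_2^{-1})/\mathfrak m .$$
So the one small positive eigenvalue is $(l_1^{-1}+l_2^{-1})/\mathfrak m+O(\mathfrak m^{-2})$, and
$$\frac{\det'\Lambda_s}{l_1+l_2}\sim\frac1{\mathfrak m}\,\frac{\det'\Lambda_0}{l_1l_2}.$$

In both cases of type $*$, therefore, $F$ acquires the same factor $\mathfrak m^{1/2}$, which we include in $\nu$. ∎
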